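\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\TeV}{\,\mathrm{TeV}}

\begin{document}

\begin{center}
{\bf\LARGE Phase Coexistence and Baryogenesis with a\\[8pt] Heavy Dilaton in Composite Higgs Models}
\vskip 14pt
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We revisit the upper bound on the dilaton mass from electroweak baryogenesis in minimal composite Higgs models. This bound, about $500\GeV$ for a meson-like dilaton, assumes that confinement leaves the whole universe in the confined phase at a reheating temperature fixed by energy conservation. For $N\geq6$ colors that state is superheated. We derive a closed-form upper bound on its decay action, valid for any monotonic interpolation of the thermal potential, and identify a region in which it cannot survive. There the universe settles into a mixture of both phases at the critical temperature, regardless of the preceding supercooling and of the friction on the bubble walls. More than $80\%$ of the entropy then crosses slowly moving walls, and the asymmetry produced at these walls is not diluted. For $f=800\GeV$ the washout bound becomes $m_\chi\lesssim94\,N\GeV$. This opens a window at $N\geq12$ which reaches $1.3\TeV$ within the effective theory, with no new fields. We express the baryon asymmetry in terms of the usual transport coefficient and the area of the phase boundary, but do not compute its absolute value.
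\end{abstract}

\tableofcontents

\section{Introduction}

If the Higgs is a pseudo-Nambu-Goldstone boson of a strong sector (see \cite{Panico} for a review), it comes into existence only when that sector confines. Electroweak symmetry can then break in the same phase transition. For a nearly conformal strong sector, the transition is described by the dilaton $\chi$ and is first-order. Bruggisser, von Harling, Matsedonskyi and Servant showed that this setting can support electroweak baryogenesis, with CP violation supplied by Yukawa couplings which depend on $\chi$ \cite{BHMS1,BHMS2}.

The central prediction of Ref.~\cite{BHMS2} is a light dilaton. A heavier dilaton means a deeper potential and hence a higher reheating temperature $T_R$. Once $T_R$ exceeds about $130\GeV$, sphalerons erase the asymmetry. For a Higgs decay constant $f=800\GeV$, Ref.~\cite{BHMS2} found $m_\chi\lesssim650\GeV$ for a meson-like dilaton and $m_\chi\lesssim350\GeV$ for a glueball-like one. A more precise treatment of the washout tightened this to
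\be\label{eq:oldintro}
m_\chi\,\lesssim\,500\GeV\times\frac{800\GeV}{\chi_0}\,,
\ee
where $\chi_0$ is the dilaton \emph{vev} today \cite{Status,HighT}. Together with collider searches \cite{LHC}, this leaves the range $300$--$500\GeV$ \cite{Status}. Masses up to $2\TeV$ were reached in Ref.~\cite{HighT}, at the price of adding about ten or more singlet fermions which keep electroweak symmetry broken at high temperature. Most recently, Ref.~\cite{Cold} turned to a very light dilaton and cold baryogenesis.

The bound \eqref{eq:oldintro} assumes that the plasma is entirely confined after reheating and stays so. However, the deconfined phase has of order $N^2$ degrees of freedom, and for $N\geq6$ the resulting $T_R$ always lies \emph{above} the critical temperature $T_c$. The assumed final state is then at best metastable. In this paper we examine its stability and find that this changes the conclusion.

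It is well known that latent heat can stall a weakly supercooled transition and lead to a period in which two phases coexist. This was discussed for QCD in Ref.~\cite{Witten}, for electroweak baryogenesis in Refs.~\cite{Heckler,Megevand}, and for new confining sectors in \emph{e.g.}~Refs.~\cite{GKL,AKL}. The effect of a large jump in the degrees of freedom on single bubbles was studied in Ref.~\cite{SGvdV}, and transitions out of a superheated phase in Refs.~\cite{AgrawalNee,BCH,Bea}. The dilaton transition is strongly supercooled, so stalling cannot be taken for granted. We will show that coexistence nevertheless sets in: if the transition overshoots, the confined plasma partly deconfines again. To our knowledge, this has not been applied to the bound \eqref{eq:oldintro} before.

Working in the effective theory of Refs.~\cite{BHMS2,Status}, we obtain the following:
\begin{itemize}
\item The critical bubble in the superheated confined phase satisfies $S_3\leq8\chi_0^3/[3N(T-T_c)^2]$. The poorly known shape of the potential at small $\chi$ drops out of this bound.
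\item In an explicit region of parameter space, the transition ends at $T_c$ rather than $T_R$, for any nucleation temperature and any wall friction. The bound \eqref{eq:oldintro} is then relaxed by a factor $0.19\,N$. For a meson-like dilaton with $N=14$ it moves from $0.49\TeV$ to $1.3\TeV$.
\item In the same region the walls become slow and the asymmetry is not diluted. In Ref.~\cite{BHMS2} a subsonic wall velocity had to be assumed.
\item A head-on collision of two detonation fronts always heats the plasma above $0.33\,N\,T_c$. This suggests that the result extends to smaller $N$ and to glueball-like dilatons, although that extension needs a further assumption.
\end{itemize}
As in Refs.~\cite{Status,HighT}, our focus is on the conditions which baryogenesis places on the phase transition. The CP-violating sources are those of Refs.~\cite{BHMS1,BHMS2}, and we do not re-evaluate them.

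In Sec.~\ref{sec:review} we recall the model and the origin of Eq.~\eqref{eq:oldintro}. The decay of the superheated phase is analysed in Sec.~\ref{sec:super}, and the period of coexistence in Sec.~\ref{sec:coex}. Sec.~\ref{sec:walls} deals with the first generation of bubbles. We give our results for the dilaton mass and the baryon asymmetry in Sec.~\ref{sec:res}, comment on experimental tests in Sec.~\ref{sec:tests} and conclude in Sec.~\ref{sec:conc}. An appendix bounds the action for tunnelling into the confined phase.

\section{Review of key concepts}
\label{sec:review}

\subsection{Dilaton potential and free energy}
\label{sec:model}

The light scalars of the strong sector are the dilaton $\chi$ and the Higgs angle $\theta$, with \cite{BHMS2}
\be
{\cal L}_{\rm kin}\,=\,\frac12(\partial_\mu\chi)^2+\frac12\frac{f^2}{\chi_0^2}\,\chi^2(\partial_\mu\theta)^2\,.
\ee
Large-$N$ counting gives $\chi_0=f$ for a meson-like dilaton and $\chi_0=\sqrt N f$ for a glueball-like one. The other resonances have masses near $m_\star=4\pi f/\sqrt N$, and we follow Ref.~\cite{HighT} in requiring $m_\chi<m_\star/2$. We will only need upper bounds on tunnelling actions. It is therefore enough to consider the ray of constant $\theta$ from the origin to the confined minimum, along which $\chi$ is canonically normalized.

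The potential is dominated by $c_\chi g_\chi^2\chi^4-\epsilon[\chi]\chi^4$, where $g_\chi=m_\star/\chi_0$, $c_\chi$ is of order one, and at leading order $\epsilon\propto\chi^{\gamma_\epsilon}$ with $\gamma_\epsilon$ small and negative. Adding a constant so that $V[\chi_0]=0$ and writing $u=\chi/\chi_0$, we have
\be\label{eq:V}
V[\chi]\,=\,\Delta V\left\{1-u^4\left(1+4\,\frac{u^{\gamma_\epsilon}-1}{|\gamma_\epsilon|}\right)\right\},\qquad
\Delta V\,=\,\frac{m_\chi^2\chi_0^2}{16\,(1+\gamma_\epsilon/4)}\,\simeq\,\frac{m_\chi^2\chi_0^2}{16}\,.
\ee
Here $|\gamma_\epsilon|=m_\chi^2/(4c_\chi m_\star^2)$, which is below $1/8$ for the choice $c_\chi=1/2$ of Ref.~\cite{BHMS2}. The last approximation thus affects the masses quoted below by less than $2\%$. Since $u^{\gamma_\epsilon}\geq1-|\gamma_\epsilon|\log u$, for $0\leq u\leq1$ we have
\be\label{eq:Vbound}
V[\chi]\,\leq\,\Delta V\,(1-W[u])\,\leq\,\Delta V\,,\qquad W[u]\,\equiv\,u^4(1-4\log u)\,.
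\ee
Our main argument uses only $V\leq\Delta V$, \emph{i.e.}~the absence of a barrier at zero temperature. This property survives higher orders in the running of $\epsilon$, as long as $\epsilon$ grows towards the IR. It also survives the terms induced by growing quark mixings when they are negative, as in the benchmark of Ref.~\cite{BHMS2}.

At temperature $T$, the free energies of the deconfined and confined phases are
\be\label{eq:F}
F[0,T]=\Delta V-b_dT^4\,,\qquad F[\chi_0,T]=-b_cT^4\,,
\ee
with
\be
b_c=\frac{\pi^2g_c}{90}\,,\qquad b_d=b_c+\frac{\pi^2N^2}{8}\,,\qquad
\Psi\equiv\frac{b_c}{b_d}=\left(1+\frac{45N^2}{4g_c}\right)^{-1}.
\ee
We take $g_c=100$ for the Standard Model (SM) degrees of freedom. As in the derivation of Eq.~\eqref{eq:oldintro}, SM masses and heavy resonances are neglected in Eq.~\eqref{eq:F}. Between the two minima the thermal potential is not calculable. It is modelled in Refs.~\cite{BHMS2,Status} by states whose masses grow with $\chi$, so that it increases monotonically from $-b_dT^4$ to $-b_cT^4$. Any such interpolation obeys
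\be\label{eq:Fbound}
F[\chi,T]\,\leq\,V[\chi]-b_cT^4\qquad\text{for}\quad0\leq\chi\leq\chi_0\,,
\ee
which is all that we need.

The pressures, energy densities and entropy densities of the two phases are
\be\label{eq:eos}
\begin{aligned}
p_d&=b_dT^4-\Delta V\,,&\quad\rho_d&=3b_dT^4+\Delta V\,,&\quad s_d&=4b_dT^3\,,\\
p_c&=b_cT^4\,,&\rho_c&=3b_cT^4\,,& s_c&=4b_cT^3\,.
\end{aligned}
\ee
The pressures agree at the critical temperature, which is fixed by
\be\label{eq:Tc}
\Delta V\,=\,\frac{\pi^2N^2}{8}T_c^4\,=\,(1-\Psi)\,b_dT_c^4\qquad\Rightarrow\qquad m_\chi\chi_0\,=\,\sqrt2\,\pi N\,T_c^2\,.
\ee

\subsection{Reheating and the bound on the dilaton mass}
\label{sec:reheat}

Bubbles nucleate at a rate per volume $\Gamma\sim T^4e^{-S_3/T}$, where $S_3$ is the free energy of the critical bubble. Confinement starts at the nucleation temperature $T_n<T_c$, defined by $S_3/T=140$. The plasma is then assumed to come to rest in a time short compared to the Hubble time $H^{-1}$, so that its energy density is conserved. We keep this assumption throughout. If in addition the final state is entirely confined, its temperature follows from $\rho_c[T_R]=\rho_d[T_n]$:
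\be\label{eq:TR}
\frac{T_R^4}{T_c^4}\,=\,k_0^4+\frac x\Psi\,,\qquad x\equiv\frac{T_n^4}{T_c^4}\,,\qquad k_0^4\,\equiv\,\frac{1-\Psi}{3\Psi}\,=\,\frac{15N^2}{4g_c}\,.
\ee
Sphalerons in the confined phase are inactive below $T_s\simeq130\GeV$. Requiring $T_R\leq T_s$ gives, even in the most favourable limit $x\to0$,
\be\label{eq:old}
m_\chi\,\leq\,\frac{\sqrt2\,\pi N}{k_0^2}\,\frac{T_s^2}{\chi_0}\,=\,485\GeV\times\frac{800\GeV}{\chi_0}\,.
\ee
This reproduces Eq.~\eqref{eq:oldintro}. Notice, however, that $T_R\geq k_0T_c$, and that $k_0>1$ for all $N\geq6$.

\section{Decay of the superheated confined phase}
\label{sec:super}

Above $T_c$ the minimum at $\chi_0$ is metastable and decays through bubbles of deconfined plasma. We now bound their action by a variational argument. (A trial configuration was used to bound the action of the opposite process, in five dimensions, in Ref.~\cite{Agashe}.)

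For a profile which approaches the metastable minimum at infinity, define
\be
K=\int d^3x\,\tfrac12(\nabla\chi)^2\,,\qquad U=\int d^3x\,\big(F[\chi,T]-F_{\rm meta}\big)\,.
\ee
Stretching the profile by a factor $\lambda$ gives the free energy $\lambda K+\lambda^3U$, which has a maximum in $\lambda$ if $U<0$. The action of the least-action bounce is the infimum of this maximum over all profiles with $U<0$. This is the reduced problem of Coleman, Glaser and Martin \cite{CGM}, extended to several fields in Ref.~\cite{Blum}. Every such profile therefore gives
\be\label{eq:CGM}
S_3\,\leq\,\frac23\,\frac{K^{3/2}}{\sqrt{3|U|}}\,.
\ee

We choose a profile which is harmonic in a shell, as in the exact solution for a rectangular barrier \cite{DJ}. Let $\chi=0$ for $r<R$, $\chi=\chi_0$ for $r>kR$, and
\be
\chi[r]\,=\,\chi_0\,\frac{k}{k-1}\left(1-\frac Rr\right)\qquad\text{for}\quad R\leq r\leq kR\,.
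\ee
Its gradient energy is $K=2\pi\chi_0^2R\,k/(k-1)$. By Eqs.~\eqref{eq:F} and \eqref{eq:Tc}, the integrand of $U$ equals $\Delta V(1-T^4/T_c^4)$ in the core. By Eqs.~\eqref{eq:Vbound} and \eqref{eq:Fbound}, it is at most $\Delta V$ in the shell. Hence
\be
U\,\leq\,\frac{4\pi}3R^3\,\Delta V\left(k^3-\frac{T^4}{T_c^4}\right).
\ee
We set $k=T/T_c$, so that the bracket equals $-k^3(k-1)$. Eq.~\eqref{eq:CGM} then gives
\be
S_3\,\leq\,\frac{4\pi}{3}\,\frac{\chi_0^3}{\sqrt{2\Delta V}\,(k-1)^2}\,.
\ee
Inserting $\sqrt{2\Delta V}=\pi NT_c^2/2$, we arrive at
\be\label{eq:Srev}
S_3[T]\,\leq\,\frac{8\,\chi_0^3}{3N\,(T-T_c)^2}\qquad(T>T_c)\,.
\ee
No thin-wall or thick-wall approximation has been made. Quantum tunnelling can only add to the decay rate.

The resulting bound on $S_3/T$ decreases with $T$, and $T_R\geq k_0T_c$. For $k_0>1$ and any $T_n$ we thus have
\be\label{eq:B}
\frac{S_3}{T}\bigg|_{T_R}\,\leq\,B\,\equiv\,\frac{8}{3N\,k_0(k_0-1)^2}\left(\frac{\chi_0}{T_c}\right)^3 .
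\ee
We regard the superheated phase as short-lived if
\be\label{eq:cond}
k_0>1\qquad\text{and}\qquad B\,\leq\,S_\star\equiv125\,.
\ee
This is stricter than the usual threshold of $140$. For the parameters of interest, $T_R\gtrsim160\GeV$ and $H\lesssim10^{-13}\GeV$, it implies $\Gamma\gtrsim10^6H^4$.

For moderate supercooling the homogeneous confined state cannot even be reached. With $\psi=\Psi^{1/3}$, Eq.~\eqref{eq:TR} shows that $s_c[T_R]<s_d[T_n]$ is equivalent to $\psi(1-\Psi+3x)<3x$, or
\be\label{eq:second}
x\,>\,\tfrac13\,(\psi+\psi^2+\psi^3)\,.
\ee
In this range, which for $N=14$ includes all $T_n>0.65\,T_c$, complete conversion at fixed energy would lower the entropy. This statement is independent of any tunnelling action.

\section{Phase coexistence}
\label{sec:coex}

\subsection{State after reheating}
\label{sec:state}

Suppose that the condition \eqref{eq:cond} holds. A plasma at rest with mean energy density $\rho_d[T_n]$ has three possible states. It can be entirely deconfined at $T_n$, but this state decays by the definition of $T_n$. It can be entirely confined at $T_R$, but we have just seen that this state decays too. Finally, it can contain macroscopic domains of both phases. Thermal and mechanical equilibrium then require equal temperatures and equal pressures, and so $T=T_c$.

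The plasma must therefore relax to the mixed state. This conclusion does not depend on $T_n$, on the speed of the first bubbles, or on whether they temporarily fill all of space.

The volume fraction $\varphi_1$ of the deconfined phase just after relaxation follows from energy conservation, $\varphi_1\rho_d[T_c]+(1-\varphi_1)\rho_c[T_c]=\rho_d[T_n]$. In units of $b_dT_c^4$ this reads $\varphi_1(4-\Psi)+3\Psi(1-\varphi_1)=3x+1-\Psi$, so that
\be
\varphi_1\,=\,\frac{1+3x-4\Psi}{4(1-\Psi)}\,.
\ee
This lies between $0$ and $1$, since $x<1$ and $k_0>1$ means $\Psi<1/4$. The mean entropy density is $s_1=s_d[T_c]\,(1+3x)/4$. The share of it which resides in the deconfined phase is
\be\label{eq:oms}
\omega_s\,=\,\frac{\varphi_1s_d[T_c]}{s_1}\,=\,\frac1{1-\Psi}\left(1-\frac{4\Psi}{1+3x}\right)\,\geq\,\frac{1-4\Psi}{1-\Psi}\,=\,1-\frac{4g_c}{15N^2}\,.
\ee
At large $N$, almost all of the entropy has thus yet to cross a phase boundary after reheating. The asymmetry that we observe would be produced in this later stage.

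\subsection{Evolution and sphaleron washout}
\label{sec:washout}

While both phases are present, the pressure stays at $p_*=b_cT_c^4$ and the enthalpy density is $\rho+p_*=T_cs$. The continuity equation $\dot\rho=-3H(\rho+p_*)$ then gives $s\propto a^{-3}$, where $a$ is the scale factor. The expansion is adiabatic, and an asymmetry created in this stage is not diluted. By comparison, an asymmetry created at $T_n$ in the usual picture is diluted by $(T_n/T_R)^3$ \cite{HighT}.

Coexistence lasts from $a_1$ until $s$ has dropped to $s_c[T_c]$, which happens at
\be\label{eq:a2}
\frac{a_2}{a_1}\,=\,\left(\frac{1+3x}{4\Psi}\right)^{1/3}.
\ee
The universe is then entirely confined at $T_c$ and continues to cool.

Since the confined phase stays at $T_c$ for a sizeable part of a Hubble time, we need to check that the usual value of $T_s$ still applies. For $a\leq a_2$ we have $\rho=p_*\big(4(a_2/a)^3-1\big)\geq3p_*(a_2/a)^3$. Hence $H\geq H_2(a_2/a)^{3/2}$, with $H_2$ the Hubble rate at $a_2$, and the duration of coexistence satisfies
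\be
\Delta t\,=\,\int_{a_1}^{a_2}\frac{da}{aH}\,\leq\,\frac2{3H_2}\,.
\ee
Baryon number in the confined phase decays at the rate $\Gamma_B\simeq\frac{39}4\Gamma_{\rm sph}/T^3$. We neglect the $v^2/f^2$ corrections to the SM sphaleron rate, where $v=246\GeV$. The lattice result, valid down to $T\simeq130\GeV$, is \cite{DRT}
\be
\log\frac{\Gamma_{\rm sph}}{T^4}\,=\,(0.83\pm0.01)\,\frac{T}{\rm GeV}-(147.7\pm1.9)\,.
\ee
At $T_c=130\GeV$ the central values give $\Gamma_B=6.6\times10^{-15}\GeV$, while $H_2=2.3\times10^{-14}\GeV$. Thus $\Gamma_B\Delta t\lesssim0.19$. The subsequent cooling adds about $\Gamma_B/(108H_2)\simeq0.003$, and so the surviving fraction of the asymmetry is
\be\label{eq:omsph}
\omega_{\rm sph}\,\geq\,e^{-0.2}\,.
\ee
For lower $T_c$ the washout is exponentially weaker. The lattice uncertainty corresponds to a shift of $T_s$ by about $2\GeV$.

The condition $T_R\leq T_s$ is therefore replaced by $T_c\leq T_s$. Using Eq.~\eqref{eq:Tc}, we conclude that wherever the condition \eqref{eq:cond} holds, the asymmetry survives for
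\be\label{eq:new}
m_\chi\,\leq\,\sqrt2\,\pi N\,\frac{T_s^2}{\chi_0}\,=\,94\,N\GeV\times\frac{800\GeV}{\chi_0}\,.
\ee
This exceeds the bound \eqref{eq:old} by the factor $k_0^2\simeq0.19\,N$.

\section{The first generation of bubbles}
\label{sec:walls}

The argument above does not tell us how the mixed state is reached. The first bubbles could stall, or they could fill space before the plasma deconfines again. The answer is not needed for Eq.~\eqref{eq:new}. It does matter for the size of the domains, and for parameters outside the region \eqref{eq:cond}.

\subsection{Constraints from entropy production}
\label{sec:entropy}

The restrictions which the second law places on phase boundaries with the equation of state \eqref{eq:eos} go back to Refs.~\cite{Gyulassy,Ignatius} and, for runaway walls, to Ref.~\cite{BM}. We give a short derivation in the form that we need.

In the frame of a steady wall, let deconfined plasma enter with velocity $v_+$ and temperature $T_+$, and let confined plasma leave with $v_-$ and $T_-$. The energy flux $J=4bT^4v/(1-v^2)$ and the momentum flux $p+Jv$ are continuous. Eliminating the temperatures gives $\Delta V=J(v_--v_+)(1-3v_+v_-)/(4v_+v_-)$, and therefore
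\be\label{eq:Tpm}
\frac{b_dT_+^4}{\Delta V}=\frac{v_-(1-v_+^2)}{(v_--v_+)(1-3v_+v_-)}\,,\qquad
\frac{b_cT_-^4}{\Delta V}=\frac{v_+(1-v_-^2)}{(v_--v_+)(1-3v_+v_-)}\,.
\ee
The entropy flux is $[4bJ^3v(1-v^2)]^{1/4}$ and cannot decrease across the wall. The ratio $\zeta\equiv v_+(1-v_+^2)/[v_-(1-v_-^2)]$ thus satisfies $\zeta\leq\Psi$, and
\be\label{eq:zeta}
\frac\zeta{1-\zeta}\,=\,\frac{v_+(1-v_+^2)}{(v_--v_+)(1-Q)}\,\leq\,\frac\Psi{1-\Psi}\,=\,\frac{b_cT_c^4}{\Delta V}\,,
\ee
where $Q\equiv v_+^2+v_+v_-+v_-^2>3v_+v_-$.

\paragraph{Deflagrations} have $v_+<v_-$, and $Q<1$ because $\zeta<1$. The second expression in Eq.~\eqref{eq:Tpm} has a smaller numerator and a larger denominator than the one in Eq.~\eqref{eq:zeta}. Together with $\zeta\leq\Psi$, this gives
\be\label{eq:defl}
T_-<T_c\,,\qquad v_+<\Psi v_-\,.
\ee
The same holds for hybrids, whose wall is a deflagration front.

\paragraph{Detonations} have $T_+=T_n$ and, for an expanding bubble, $v_+>v_-\geq1/\sqrt3$ \cite{Laine}. Then
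\be
v_+(3v_+v_--1)-v_-(Q-1)\,=\,(v_+-v_-)\,(2v_+v_-+v_-^2-1)\,>\,0\,,
\ee
so the first expression in Eq.~\eqref{eq:Tpm} is smaller than $\zeta/(1-\zeta)$. Detonations therefore require
\be\label{eq:det}
T_n\,<\,\Psi^{1/4}\,T_c\,.
\ee

\paragraph{Runaway walls} absorb equal amounts of energy and momentum. Let the plasma behind the wall move with velocity $\nu$, and define $\delta^2=(1-\nu)/(1+\nu)$. The difference of the two conservation laws gives $b_cT_-^4\delta^2=b_dT_n^4$, and the second law gives $b_cT_-^3\delta\geq b_dT_n^3$. Together these imply $T_-^2\geq T_n^2/\Psi$. The sum of the conservation laws shows that the wall gains energy only if $\rho-p$ drops across it, \emph{i.e.}~if $b_dT_n^4+\Delta V>b_cT_-^4\geq b_dT_n^4/\Psi$. This is again Eq.~\eqref{eq:det}.

\medskip

To decide whether Eq.~\eqref{eq:det} can hold, we need a lower bound on $T_n$. For the potential \eqref{eq:V}, we show in Appendix~\ref{app} that the bubbles of confined phase satisfy
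\be\label{eq:Sfor}
S_3[T]\,\leq\,\frac{0.502\,\chi_0^3}{N\,(0.848\,T_c-T)^2}\qquad(T<0.848\,T_c)\,.
\ee
If this gives $S_3/T<140$ at $T=\Psi^{1/4}T_c$, nucleation starts at a higher temperature. The first bubbles can then neither detonate nor run away, however small the friction.

\subsection{Collisions of detonation fronts}
\label{sec:coll}

When detonations do occur, their collisions create regions much hotter than $T_R$. Consider two identical planar fronts which meet head-on, and take $\Psi<1/2$. The walls disappear, and two shocks travel back into the confined plasma. By symmetry the fluid between the shocks is at rest. We denote its temperature by $T_\times$.

The relative velocity $\nu$ of the fluids on the two sides of any steady discontinuity obeys \cite{LL}
\be\label{eq:rel}
\frac{\nu^2}{1-\nu^2}\,=\,\frac{(p_2-p_1)(\rho_2-\rho_1)}{(\rho_1+p_1)(\rho_2+p_2)}\,.
\ee
The detonation sets the fluid in motion and the shock stops it again, so $\nu$ is the same for both. With $X=b_dT_n^4$, $Y=b_cT_-^4$ and $Z=b_cT_\times^4>Y$, this gives
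\be\label{eq:XYZ}
\frac{3(Z-Y)^2}{Z}\,=\,\frac{(Y-X+\Delta V)(3Y-3X-\Delta V)}{X}\,.
\ee
At the detonation front $p_->p_+$ and $v_+v_-=(p_--p_+)/(\rho_--\rho_+)<1$, which implies $Y>X+\Delta V$. Both factors in the last numerator therefore exceed $2\Delta V$, and
\be
\sqrt Z-\frac Y{\sqrt Z}\,>\,\frac{2\Delta V}{\sqrt{3X}}\,.
\ee
The left-hand side increases with $Z$. At $Z=(X+\Delta V)^2/X$ it is still below $\Delta V/\sqrt X$, so we must have $Z>(X+\Delta V)^2/X$. This expression decreases with $X$ for $X<\Delta V$, and Eq.~\eqref{eq:det} gives $X<b_cT_c^4<\Delta V$. Hence $Z>b_d^2T_c^4/b_c$, or
\be\label{eq:Tx}
T_\times\,>\,\frac{T_c}{\sqrt\Psi}\,=\,T_c\,\sqrt{1+\frac{45N^2}{4g_c}}\,.
\ee
This grows linearly with $N$, whereas $k_0$ grows only as $\sqrt N$.

\section{Results}
\label{sec:res}

\subsection{Dilaton mass}
\label{sec:mass}

Combining Eqs.~\eqref{eq:Tc}, \eqref{eq:cond} and \eqref{eq:new}, we find that coexistence sets in and the asymmetry survives throughout the window
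\be\label{eq:window}
\sqrt2\,\pi N\chi_0\left[\frac{8}{3NS_\star\,k_0(k_0-1)^2}\right]^{2/3}\leq\;m_\chi\;\leq\;\min\left\{\sqrt2\,\pi N\,\frac{T_s^2}{\chi_0}\,,\;\frac{m_\star}2\right\}.
\ee
This is our main result. It is a sufficient condition, so the true region may be larger.

For a meson-like dilaton with $f=800\GeV$ the window opens at $N=12$. Table~\ref{tab} shows it up to $N=15$, where the scans of Ref.~\cite{BHMS2} end. All entries follow directly from the formulae above. For instance, at $N=14$ and $T_c=130\GeV$ we have $(\chi_0/T_c)^3=233$ and $k_0(k_0-1)^2=0.688$, which gives $B=64.5$ and $m_\chi=1.31\TeV$. Every mass in the table violates the bound \eqref{eq:old}, as well as the weaker original bound of Ref.~\cite{BHMS2}.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$N$&$\Psi$&$k_0$&$k_0T_c$ [GeV]&$B$&$B_{\rm det}$&$\omega_s\geq$&$m_\chi$ [TeV]\\
\hline
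12&0.058&1.524&198&124&156&0.81&$\simeq1.12$\\
13&0.050&1.587&206&88&135&0.84&0.96--1.22\\
14&0.043&1.647&214&64&119&0.86&0.85--1.31\\
15&0.038&1.704&222&49&107&0.88&0.75--1.30\\
\hline
\end{tabular}
\caption{\small\it Meson-like dilaton with $f=800\GeV$. The last column is the window \eqref{eq:window}, whose upper end is set by $m_\star/2$ for $N=15$. The quantities $k_0T_c$, $B$ and $B_{\rm det}$ are evaluated at $T_c=130\GeV$. Here $k_0T_c$ is the smallest value of the conventional reheating temperature, and $B_{\rm det}$ is the bound on $S_3/T$ from Eq.~\eqref{eq:Sfor} at $T=\Psi^{1/4}T_c$.}
\label{tab}
\end{table}

The confinement transition does take place in this region: Appendix~\ref{app} shows that $T_n>0.12\,T_c$ for all masses in the table. Moreover, $B_{\rm det}<140$ for $N\geq13$. At $T_c=130\GeV$ the first bubbles are then deflagrations or hybrids, and by Eq.~\eqref{eq:defl} the confined plasma which leaves their walls is colder than $T_c$ from the start.

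The window persists for larger $f$. With $f=1\TeV$, $N=15$ and $T_c=130\GeV$ we find $B=96$ and $m_\chi=1.13\TeV$, where Eq.~\eqref{eq:old} would allow only $0.39\TeV$.

For smaller $N$, or for a glueball-like dilaton at moderate $N$, the condition \eqref{eq:cond} fails. There is nevertheless reason to expect that deconfined plasma is left over. Deflagrations consume it only at the small speed $v_+<\Psi$, while detonations regenerate it when they collide. Indeed, inserting Eq.~\eqref{eq:Tx} into Eq.~\eqref{eq:Srev} for $f=800\GeV$ and $T_c=130\GeV$ gives
\be
\frac{S_3}{T}\bigg|_{T_\times}\leq\;\begin{cases}30\,,&\text{meson-like dilaton},\;N\geq6\,,\\ 90\,,&\text{glueball-like dilaton},\;N\geq10\,.\end{cases}
\ee
The nucleation length $\Gamma^{-1/4}$ is then below $10^{-6}H^{-1}$. \emph{If} deconfined domains survive until the plasma comes to rest, the analysis of Sec.~\ref{sec:coex} applies and the bound is again Eq.~\eqref{eq:new}. For a glueball-like dilaton it would read $94\sqrt N\GeV$ instead of $485\GeV/\sqrt N$. We have not shown that the domains survive the flow after the collisions, and so we do not count this extension as established.

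\subsection{Baryon asymmetry}
\label{sec:bau}

During coexistence the wall velocity is fixed by the expansion of the universe. Both phases are held at $T_c$, so their volumes change only by conversion. For slow walls, continuity of $J$ gives $v_+=\Psi v_-$. If ${\cal A}$ is the wall area per unit volume, the total volume grows at the rate $(v_--v_+){\cal A}$, which must equal $3H$. Thus
\be\label{eq:v}
v_-\,=\,\frac{3H}{(1-\Psi)\,{\cal A}}\,.
\ee
The walls are slow whenever the domains are much smaller than the horizon. Friction determines only the small amount by which $T$ must lie below $T_c$ to sustain this velocity.

We next work out how the asymmetry depends on $v_-$. We use the standard diffusion equation for baryon number \cite{HN,CJK}, but allow for different velocities $v_\pm$ and baryon susceptibilities $C_\pm$ on the two sides of the wall. Let the deconfined phase occupy $z>0$ and have baryon conductivity $\sigma$. There the baryon chemical potential $\mu$ obeys
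\be\label{eq:diff}
\sigma\mu''+v_+C_+\mu'-\gamma_{\rm sph}\,\mu\,=\,v_-\,{\cal S}[z]\,,
\ee
where $\gamma_{\rm sph}$ describes the relaxation by sphalerons. The right-hand side is the bias from the left-handed asymmetry which the CP-violating wall generates. It vanishes in equilibrium and is linear in the velocity for slow walls.

Behind the wall the only bounded solution is a constant, with $n_B=C_-\mu[0]$. Continuity of the baryon current then requires
\be
\sigma\mu'[0]+v_+C_+\mu[0]\,=\,v_-C_-\mu[0]\,.
\ee
Let $\kappa$ be the positive root of $\sigma\kappa^2+v_+C_+\kappa=\gamma_{\rm sph}$. Multiplying Eq.~\eqref{eq:diff} by $e^{-\kappa z}$ and integrating by parts gives
\be
(v_-C_-+\sigma\kappa)\,\mu[0]\,=\,-v_-\int_0^\infty dz\,e^{-\kappa z}{\cal S}[z]\,.
\ee
The left-handed asymmetry relaxes much faster than baryon number, so the exponential can be dropped. The asymmetry $\eta=n_B/s_c$ deposited by the wall is therefore
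\be\label{eq:eta}
\eta[v_-]\,=\,\eta_0\,\frac{v_-}{v_-+\sigma\kappa/C_-}\,,\qquad\eta_0\equiv-\frac1{s_c}\int_0^\infty dz\,{\cal S}[z]\,,\qquad\frac{\sigma\kappa}{C_-}\leq v_0\equiv\frac{\sqrt{\sigma\gamma_{\rm sph}}}{C_-}\,.
\ee
Here $\eta_0$ is the velocity-independent plateau of a transport calculation at $T=T_c$. Note that the relevant velocity is $v_-$, and not the much smaller $v_+$.

We now add up the contributions from the whole period of coexistence. If $v_-\geq v_{\min}$ throughout, Eqs.~\eqref{eq:oms}, \eqref{eq:omsph} and \eqref{eq:eta} show that this period leaves an asymmetry
\be\label{eq:etaB}
|\eta_B|\,\geq\,\omega_s\,\omega_{\rm sph}\,\frac{v_{\min}}{v_{\min}+v_0}\,|\eta_0|\,\geq\,0.66\,\frac{v_{\min}}{v_{\min}+v_0}\,|\eta_0|\qquad(N\geq12)\,.
\ee

To obtain $v_{\min}$ we need a model of the domains. Suppose that the deconfined phase consists of spherical droplets of arbitrary radii, with initial number density $d^{-3}$, which may merge or disappear but do not split. The area is largest for equal radii, so ${\cal A}\leq(36\pi)^{1/3}\varphi^{2/3}/d$, where $\varphi\leq\varphi_1$ is the deconfined volume fraction. The energy density is linear in $\varphi$ with a positive constant term, which gives $H\geq H_1(\varphi/\varphi_1)^{1/2}$ with $H_1$ the Hubble rate at $a_1$. Eq.~\eqref{eq:v} then allows us to take
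\be
v_{\min}\,=\,\frac{3}{(36\pi)^{1/3}}\,H_1d\,\simeq\,0.62\,H_1d\,.
\ee

The following numbers are estimates rather than bounds. With SM transport coefficients, $\sigma/C_-\simeq6/T$ and $\gamma_{\rm sph}/C_-\simeq\frac{39}4\times8\times10^{-7}\,T$ \cite{HN,DRT}, we get $v_0\simeq7\times10^{-3}$. When the first bubbles stall, we expect $d$ to be of the order of their separation, $(8\pi)^{1/3}v_w/\beta$. Here $v_w$ is their initial speed, of order one, and $\beta/H=T\,d(S_3/T)/dT$. The slope of Eq.~\eqref{eq:Sfor} suggests $\beta/H\sim160$ for $N=14$, and so $H_1d\sim10^{-2}$. The factor multiplying $|\eta_0|$ in Eq.~\eqref{eq:etaB} is then about $0.3$. It stays above $10^{-2}$, the suppression considered tolerable in Ref.~\cite{HighT}, down to $H_1d\simeq2\times10^{-4}$.

\subsection{Limitations}

The window \eqref{eq:window} rests on the free energy of Sec.~\ref{sec:model}, on the usual nucleation rate, and on fast relaxation. These are also the assumptions of Refs.~\cite{BHMS2,Status}. In particular, the kinetic term of the dilaton is extrapolated to $\chi=0$. At $N=14$ and $T_c=130\GeV$ our trial bubble has an outer radius of about $9/m_\star\simeq0.7/T$, so unknown gradient terms in the hot region could correct the action by an order-one factor. There is some room for this. At the same point, the condition \eqref{eq:cond} tolerates an action $1.9$ times larger than our upper bound. Alternatively, it tolerates a loss of $30\%$ of the energy density to expansion or residual flows.

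Escaping washout is necessary for baryogenesis but not sufficient, and two inputs to Eq.~\eqref{eq:etaB} remain open. The first is $\eta_0$. It depends on the CP-violating phases and on transport in the deconfined plasma, and the wall is too thin for the derivative expansion of Ref.~\cite{BKS} to be reliable. The second is $d$. Turbulence, or very rapid renucleation of the deconfined phase, could make the domains much smaller than estimated above and would then suppress the asymmetry. Neither input enters Eq.~\eqref{eq:window}.

\section{Experimental tests}
\label{sec:tests}

A running top mixing induces Higgs-dilaton mixing, which modifies the Higgs couplings and contributes to the electron electric dipole moment. At fixed $f$, $\chi_0$ and quark mixings, the mixing angle scales as $m_\star^2/m_\chi^2$ \cite{Status}. For a meson-like dilaton this ratio drops from $86$ at $N=5$, $m_\chi=485\GeV$ to $4.2$ at $N=14$, $m_\chi=1.31\TeV$. The mixing angle is thus about twenty times smaller in the new window.

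Direct searches need more care. The production of a heavier dilaton is kinematically suppressed, but its coupling to gluons contains a model-dependent term which grows with $N$ \cite{LHC,Cold}. A large $N$ also lowers $m_\star$, to about $2.7\TeV$ in our example. We have not recast these searches, which may exclude part or all of the window for a given UV completion. Our result does show that excluding the dilaton below $500\GeV$ would not by itself rule out electroweak baryogenesis in the minimal model.

Predictions for gravitational waves should also be revisited in this region. The standard ones assume that radiation domination resumes at $T_R$. Here the universe instead expands at constant pressure by the factor \eqref{eq:a2} and enters radiation domination at $T_c$.

\section{Conclusions}
\label{sec:conc}

The requirement of a light dilaton in composite Higgs baryogenesis was derived for a homogeneous confined state which, for $N\geq6$, is hotter than the critical temperature. We have bounded the decay action of this state in closed form and found an explicit region where it is short-lived. There the universe passes through a period of phase coexistence, whatever the amount of supercooling and the friction on the walls.

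This period has three consequences for baryogenesis:
\begin{enumerate}
\item Washout is controlled by $T_c$, which raises the upper bound on the dilaton mass by a factor $0.19\,N$.
\item Most of the entropy crosses walls which are slow, because their speed is set by the Hubble rate.
\item The expansion is adiabatic, so the asymmetry is not diluted.
\end{enumerate}
For a meson-like dilaton with $f=800\GeV$, masses up to $1.3\TeV$ are compatible with the survival of the asymmetry. The previous limit in the same model was about $0.5\TeV$, and going beyond it required additional fields.

The size of the asymmetry still calls for a transport calculation for thin walls and for a determination of the domain size. A hydrodynamic simulation which allows for both directions of the transition would provide the latter. It would also decide whether the deconfined plasma produced in collisions extends the window to smaller $N$ and to glueball-like dilatons.

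\appendix
\section{Tunnelling into the confined phase}
\label{app}

For $T<T_c$ the metastable minimum is at $\chi=0$. With $\tau=T/T_c$, Eqs.~\eqref{eq:Vbound}, \eqref{eq:F} and \eqref{eq:Fbound} give
\be
F[\chi,T]-F[0,T]\,\leq\,\Delta V\,\big(\tau^4-W[u]\big)\,,
\ee
where $W'[u]=-16u^3\log u\geq0$. Choose a central value $u_1\leq1$ and a number $k>1$. We take $u=u_1$ for $r<R/k$, $u=0$ for $r>R$, and a harmonic profile in between. The field then passes through the value $u$ at the radius
\be
r[u]\,=\,\frac{R}{1+(k-1)\,u/u_1}\,,
\ee
and the gradient energy is $K=2\pi\chi_0^2u_1^2R/(k-1)$. Integrating over the level sets of the profile, we find
\be
\int d^3x\,W\,=\,\frac{4\pi}3\int_0^{u_1}du\,W'[u]\,r[u]^3\,\geq\,\frac{4\pi}3\,W[u_1]\,\frac{R^3}{q^3}\,,\qquad q\equiv1+(k-1)\bar u\,.
\ee
The last step is Jensen's inequality for the convex function $r[u]^3$ and the probability density $W'[u]/W[u_1]$. The mean of $u/u_1$ under this density is
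\be
\bar u\,=\,\frac{1}{u_1W[u_1]}\int_0^{u_1}du\,u\,W'[u]\,=\,\frac{16}{25}\,\frac{1+5L}{1+4L}\,<\,\frac45\,,\qquad L\equiv-\log u_1\,.
\ee
For $\tau<W[u_1]^{1/4}$ we can choose $k$ such that $q=W[u_1]^{1/4}/\tau$. Then
\be
K\,=\,\frac{2\pi\chi_0^2u_1^2\,\bar u\,R}{q-1}\,,\qquad U\,\leq\,-\frac{4\pi}3R^3\,\Delta V\,\tau^4\,(q-1)\,,
\ee
and Eq.~\eqref{eq:CGM} yields
\be\label{eq:Sgen}
S_3[T]\,\leq\,\frac{8\,\bar u^{3/2}\,u_1^3\,\chi_0^3}{3N\,\big(W[u_1]^{1/4}\,T_c-T\big)^2}\,.
\ee
For $u_1=2/3$ we have $W[u_1]^{1/4}=0.8483$, $\bar u=0.7390$ and $\frac83\bar u^{3/2}u_1^3=0.5019$. This proves Eq.~\eqref{eq:Sfor}.

Finally, we check that the transition starts everywhere in Table~\ref{tab}. At $T=W[u_1]^{1/4}T_c/3$, Eq.~\eqref{eq:Sgen} gives
\be
\frac{S_3}T\,\leq\,\frac{18\,(4/5)^{3/2}}{(1+4L)^{3/4}}\,\frac{\chi_0^3}{NT_c^3}\,.
\ee
For $N\leq15$, the condition \eqref{eq:cond} implies $\chi_0^3/(NT_c^3)\leq\frac38S_\star k_0(k_0-1)^2<39.7$. Choosing $L=3/2$, we obtain $S_3/T<119$ at $T=0.121\,T_c$. This is below the nucleation threshold, and hence $T_n>0.12\,T_c$.

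\begin{thebibliography}{99}
\small
\bibitem{Panico} G.~Panico and A.~Wulzer, \emph{The Composite Nambu-Goldstone Higgs}, arXiv:1506.01961.
\bibitem{BHMS1} S.~Bruggisser, B.~von Harling, O.~Matsedonskyi and G.~Servant, \emph{Baryon Asymmetry from a Composite Higgs Boson}, arXiv:1803.08546.
\bibitem{BHMS2} S.~Bruggisser, B.~von Harling, O.~Matsedonskyi and G.~Servant, \emph{Electroweak Phase Transition and Baryogenesis in Composite Higgs Models}, JHEP 12 (2018) 099, arXiv:1804.07314.
\bibitem{Status} S.~Bruggisser, B.~von Harling, O.~Matsedonskyi and G.~Servant, \emph{Status of Electroweak Baryogenesis in Minimal Composite Higgs}, JHEP 08 (2023) 012, arXiv:2212.11953.
\bibitem{HighT} B.~von Harling, O.~Matsedonskyi and G.~Servant, \emph{High-Temperature Electroweak Baryogenesis with Composite Higgs}, JHEP 12 (2023) 138, arXiv:2307.14426.
\bibitem{LHC} S.~Bruggisser, B.~von Harling, O.~Matsedonskyi and G.~Servant, \emph{Dilaton at the LHC: Complementary Probe of Composite Higgs}, arXiv:2212.00056.
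\bibitem{Cold} O.~Matsedonskyi and G.~Servant, \emph{A light Higgs-like dilaton at the crossroads of colliders, naturalness and baryogenesis}, arXiv:2612.46616.
\bibitem{Witten} E.~Witten, \emph{Cosmic Separation of Phases}, Phys.~Rev.~D 30 (1984) 272.
\bibitem{Heckler} A.~F.~Heckler, \emph{The effects of electroweak phase transition dynamics on baryogenesis and primordial nucleosynthesis}, Phys.~Rev.~D 51 (1995) 405.
\bibitem{Megevand} A.~M\'egevand, \emph{Effect of reheating on electroweak baryogenesis}, Phys.~Rev.~D 64 (2001) 027303; \emph{First-order cosmological phase transitions in the radiation dominated era}, hep-ph/0312305.
\bibitem{GKL} Y.~Gouttenoire, E.~Kuflik and D.~Liu, \emph{Heavy Baryon Dark Matter from $SU(N)$ Confinement: Bubble Wall Velocity and Boundary Effects}, arXiv:2311.00029.
\bibitem{AKL} P.~Agrawal, G.~R.~Kane and V.~Loladze, \emph{Localised Horizons and Holographic Thermodynamics: Supercooling in the $1/D$ Expansion}, arXiv:2608.13557.
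\bibitem{SGvdV} M.~Sanchez-Garitaonandia and J.~van de Vis, \emph{Prediction of the bubble wall velocity for a large jump in degrees of freedom}, arXiv:2312.09964.
\bibitem{AgrawalNee} P.~Agrawal and M.~Nee, \emph{Avoided Deconfinement in Randall-Sundrum Models}, arXiv:2103.05646.
\bibitem{BCH} M.~A.~Buen-Abad, J.~H.~Chang and A.~Hook, \emph{Gravitational Wave Signatures from Reheating}, arXiv:2305.09712.
\bibitem{Bea} Y.~Bea et al., \emph{Hydrodynamics of Relativistic Superheated Bubbles}, arXiv:2406.14450.
\bibitem{Agashe} K.~Agashe, P.~Du, M.~Ekhterachian, S.~Kumar and R.~Sundrum, \emph{Phase Transitions from the Fifth Dimension}, arXiv:2010.04083.
\bibitem{CGM} S.~Coleman, V.~Glaser and A.~Martin, \emph{Action minima among solutions to a class of Euclidean scalar field equations}, Commun.~Math.~Phys.~58 (1978) 211.
\bibitem{Blum} K.~Blum, M.~Honda, R.~Sato, M.~Takimoto and K.~Tobioka, \emph{$O(N)$ Invariance of the Multi-Field Bounce}, arXiv:1611.04570.
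\bibitem{DJ} M.~J.~Duncan and L.~G.~Jensen, \emph{Exact tunneling solutions in scalar field theory}, Phys.~Lett.~B 291 (1992) 109.
\bibitem{DRT} M.~D'Onofrio, K.~Rummukainen and A.~Tranberg, \emph{The Sphaleron Rate in the Minimal Standard Model}, arXiv:1404.3565.
\bibitem{Gyulassy} M.~Gyulassy, K.~Kajantie, H.~Kurki-Suonio and L.~McLerran, Nucl.~Phys.~B 237 (1984) 477.
\bibitem{Ignatius} J.~Ignatius, K.~Kajantie, H.~Kurki-Suonio and M.~Laine, \emph{Large Scale Inhomogeneities from the QCD Phase Transition}, hep-ph/9405336.
\bibitem{BM} D.~B\"odeker and G.~D.~Moore, \emph{Can electroweak bubble walls run away?}, arXiv:0903.4099.
\bibitem{Laine} M.~Laine, \emph{Bubble Growth as a Detonation}, hep-ph/9309242.
\bibitem{LL} L.~D.~Landau and E.~M.~Lifshitz, \emph{Fluid Mechanics}, 2nd ed., Pergamon (1987), Ch.~XV.
\bibitem{HN} P.~Huet and A.~E.~Nelson, \emph{Electroweak baryogenesis in supersymmetric models}, hep-ph/9506477.
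\bibitem{CJK} J.~M.~Cline, M.~Joyce and K.~Kainulainen, \emph{Supersymmetric electroweak baryogenesis}, hep-ph/0006119.
\bibitem{BKS} S.~Bruggisser, T.~Konstandin and G.~Servant, \emph{CP-violation for Electroweak Baryogenesis from Dynamical CKM Matrix}, arXiv:1706.08534.
\end{thebibliography}

\end{document}
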